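\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{cite,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\m}{\mathbf m}
\newcommand{\uu}{\mathbf u}
\newcommand{\f}{\mathbf f}
\newcommand{\g}{\mathbf g}
\newcommand{\bb}{\mathbf b}
\newcommand{\J}{\mathbf J}
\newcommand{\rr}{\mathbf r}
\newcommand{\q}{\mathbf q}
\newcommand{\z}{\hat{\mathbf z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\bf Stray field-stabilized skyrmions of arbitrary degree in three-dimensional ferromagnetic films and multilayers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
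We prove that magnetic skyrmions exist as local minimizers of the three-dimensional micromagnetic energy of thin films and multilayers with perpendicular anisotropy. The stray field is treated exactly, there is no Dzyaloshinskii-Moriya interaction, and no symmetry or topological constraint is imposed on the competitors. For any number of layers and any quality factor $Q>1$, each degree $k$ with $|k|\ge2$ occurs for an interval of applied fields, once the layers are thin enough. In single films at zero field infinitely many degrees occur, the lowest of which lies between $Q$ and $Q+\frac32$. Degree one skyrmions have a critical thickness. If $\delta\to0$ is the film thickness in units of the exchange length, they exist when $(Q-1)|\ln\delta|$ is a constant below $\frac12$, while above $\frac12$ no local minimizer has exchange energy close to that of a degree one harmonic map. We prove similar existence and non-existence statements for stacks. In bilayers we obtain the pair of N\'eel skyrmions that was predicted from a formal thin film reduction.
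\end{abstract}

\tableofcontents

\section{Introduction}

Magnetic skyrmions are localized spin textures of non-zero topological degree, which have been studied intensively as carriers of information \cite{bogdanov,fert}. Their stability is usually attributed to the Dzyaloshinskii-Moriya interaction (DMI), but the stray field can play the same role \cite{buttner,bms20}, and it does not single out one degree. Magnetic bubbles with many Bloch lines have been known since the 1970s \cite{ms}, and dipolar skyrmions of high positive and negative degree have recently been observed in multilayers \cite{hassan}. Degree two textures have been studied by simulations and with the Belavin-Polyakov ansatz \cite{cgc,ghm}.

The mathematical theory has so far dealt with two-dimensional models. Degree one minimizers in the presence of DMI were constructed in \cite{melcher}, their conformal limit was studied in \cite{dm}, and their symmetry and uniqueness were established recently \cite{duan,dmss,li}. For higher degrees with DMI, see \cite{brs,imrs} in the plane and \cite{mss} in bounded domains. Bernand-Mantel, Muratov and Simon \cite{bms21} included a thin film expansion of the stray field energy and obtained degree one skyrmions for all small thicknesses, even without DMI. Dubicki, Slastikov, Bernand-Mantel and Muratov \cite{dsbm} derived the corresponding model for multilayers and formally reduced it to a function of the positions, radii and angles of the skyrmions. For bilayers they showed that this function is minimized by two concentric N\'eel skyrmions with antiparallel in-plane components. Existence in the two-dimensional bilayer model, within this symmetry class, is given in \cite{bsm26}.

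To our knowledge, no skyrmion of any degree has been shown to exist for the three-dimensional energy from which these models are derived. There are two obstacles. First, a finite energy magnetization in a slab may contain Bloch points, across which the degree of the horizontal slices jumps, so the energy space provides no topological protection. Second, the thin film expansion requires the skyrmion radius to be large compared to the thickness, as noted in \cite{bms20,dsbm}. Without DMI the predicted ratio of the two is of order $((Q-1)|\ln\delta|)^{-1}$, where $Q$ is the quality factor and $\delta$ is the thickness in units of the exchange length. For a fixed material this ratio tends to zero with $\delta$.

In this paper we construct skyrmions for the three-dimensional energy with the exact stray field. They are continuous up to the boundary, and they minimize the energy among all magnetizations that are close to them in $L^2$. For any number of layers, any $Q>1$ and any degree $k$ with $|k|\ge2$, they exist for all small $\delta$ when the applied field is slightly below $(Q-1)/|k|$. For a single film at zero field and any $Q>1$, infinitely many degrees of each sign occur, each for all sufficiently small $\delta$. A prescribed degree $k$ with $|k|\ge2$ is among them if $|k|-1<Q<|k|-\frac12$.

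Low degrees, in contrast, disappear in thin films at zero field. For fixed $Q$, the exchange energy of a non-uniform local minimizer in a single film is asymptotically at least $8\pi Q$, which excludes profiles close to harmonic maps of degree less than $Q$. For degree one the transition takes place at $(Q-1)|\ln\delta|=\frac12$, that is, at a critical thickness with $\ln\delta_c\simeq-1/(2(Q-1))$. Stacks of degree one skyrmions exist when $(Q-1)|\ln\delta|$ is a small constant and do not exist when it is large. In particular, the N\'eel pair of \cite{dsbm} is realized by three-dimensional local minimizers in the first case, but not in the limit $\delta\to0$ at fixed $Q$.

We pass from a limit energy to local minimizers by the scheme of Kohn and Sternberg \cite{ks}. As in \cite{dm,bms21}, the limit energy is defined on harmonic maps. Topological protection is recovered from the fact that a map close in $L^4$ to a harmonic map can change its degree only by raising its exchange energy. Splitting into lower degrees is ruled out by a sharp isoperimetric inequality for rational maps. Our results are asymptotic in $\delta$, and they do not cover DMI or interfacial anisotropy.

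In section \ref{s:model} we introduce the energy and the notion of a stable skyrmion, and in section \ref{s:reduced} we define the limit energy. In section \ref{s:3d} we show that compactness of its minimizing sequences yields three-dimensional skyrmions, see Theorem \ref{t:red}. We verify this compactness for higher degrees in section \ref{s:high}, see Theorems \ref{t:field} and \ref{t:zero}, and for degrees $\pm1$ in section \ref{s:one}, see Theorem \ref{t:one}. Section \ref{s:none} contains the non-existence result, Theorem \ref{t:none}. Three lemmas on harmonic maps are proved in the Appendix.

\section{Micromagnetic model}
\label{s:model}

We consider $N\ge1$ ferromagnetic layers of thickness $d$, separated by non-magnetic spacers of thickness $(a-1)d$, where $a>1$. With lengths in units of $d$, the ferromagnet occupies
\[
\Omega=\bigcup_{n=1}^N\Omega_n,\qquad \Omega_n=\R^2\times\big((n-1)a,(n-1)a+1\big).
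\]
Points are written as $(\rr,z)$ with $\rr=(x,y)$. Let $A$ be the exchange stiffness, $K_u$ the anisotropy constant, $M_s$ the saturation magnetization and $H_a\z$ the applied field. With $K_d=\frac12\mu_0M_s^2$, the dimensionless parameters are
\[
\delta=d\sqrt{K_d/A},\qquad Q=K_u/K_d,\qquad h=H_a/M_s,\qquad \eps=Q-1-h .
\]
We always assume $Q>1$ and $\eps>0$. The admissible class is
\[
\mathcal A=\{\m:\Omega\to\Sp\ :\ \m+\z\in H^1(\Omega;\R^3)\}.
\]
For a sphere-valued map $\m$ we write $\uu=\m+\z=(\f,v)$, where $\f=\m^\perp$ is the in-plane component and $v=1+m^\|$. Note that $|\uu|^2=2v$. We denote the $L^p$ norm by $\|\cdot\|_p$ and omit the index when $p=2$.

In units of $Ad$, the energy relative to the uniform state $-\z$ is
\begin{equation}\label{eq:E}
E(\m)=\|\nabla\m\|^2+\delta^2W(\m),\qquad W(\m)=Q\|\f\|^2-2(1+h)\int_\Omega v+S(\uu),
\end{equation}
where
\begin{equation}\label{eq:S}
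S(\uu)=\int_{\R^3}|\nabla U|^2=\int_{\R^3}\frac{|\xi\cdot\mathcal F\uu(\xi)|^2}{|\xi|^2}\,d^3\xi,\qquad \Delta U=\nabla\cdot\uu .
\end{equation}
Here $\uu$ is extended by zero and $\mathcal F$ is the unitary Fourier transform. Up to the unit of length, this is the renormalized three-dimensional energy of \cite[sections 2 and 3]{dsbm} without the interfacial terms. We have $0\le S(\uu)\le\|\uu\|^2$ and
\begin{equation}\label{eq:W}
W(\m)=\eps\|\uu\|^2+S(\uu)-Q\|v\|^2,\qquad \|v\|^2=\tfrac14\|\uu\|_4^4 .
\end{equation}

We call $\m\in\mathcal A$ a \emph{stable skyrmion of degree $k$} if
\begin{enumerate}[i)]
\item $\m$ is continuous on $\overline\Omega$ and tends to $-\z$ as $|\rr|\to\infty$;
\item every horizontal slice $\m(\cdot,z)$, in every layer, has degree $k$;
\item $E(\m)\le E(\m')$ for all $\m'\in\mathcal A$ with $\|\m'-\m\|$ sufficiently small.
\end{enumerate}
In particular, $\m$ is a local minimizer with respect to the $H^1$ norm. The competitors in iii) may contain Bloch points.

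We fix some further notation. All translations are horizontal, and $\nabla_\perp$ is the horizontal gradient. The average over the thickness, taken in each layer separately, is denoted by $\av{\cdot}$, so that $\|\uu-\av\uu\|\le\|\partial_z\uu\|$. A hat denotes the unitary Fourier transform in $\rr$, with dual variable $\q$ and $q=|\q|$. For functions on $\R^2$ vanishing at infinity we put $[g]^2=\int q|\hat g|^2\,d^2q$ and recall that
\begin{equation}\label{eq:sob}
[g]^2\le\|g\|\,\|\nabla g\|,\qquad \sqrt\pi\,\|g\|_4^2\le[g]^2\le C\|\nabla g\|_{4/3}^2 .
\end{equation}
The last two are the sharp Sobolev inequality \cite[Theorem 8.4]{ll} and its dual. Finally, with $R_\theta$ the rotation of $\R^2$ by the angle $\theta$, we have
\begin{equation}\label{eq:J}
(\m\times\partial_i\m)^\perp=R_{\pi/2}(\J_i-\partial_i\f),\qquad \J_i=v\,\partial_i\f-\f\,\partial_iv,\qquad i\in\{x,y\}.
\end{equation}
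Since $v=\frac12|\uu|^2$, we can write $\J=P(\uu)\nabla_\perp\uu$, where the entries of $P$ are homogeneous quadratic polynomials.

\section{Reduced energy of $N$ stacked harmonic maps}
\label{s:reduced}

Let $\phi:\R^2\to\Sp$ satisfy $\nabla\phi\in L^2$. Its degree $\mathcal N(\phi)=\frac1{4\pi}\int\phi\cdot(\partial_x\phi\times\partial_y\phi)$ is an integer \cite{bc}, and \cite{bp}
\begin{equation}\label{eq:bog}
\|\nabla\phi\|^2=8\pi s\,\mathcal N(\phi)+\|\partial_y\phi-s\,\phi\times\partial_x\phi\|^2,\qquad s=\pm1 .
\end{equation}
For an integer $k\neq0$ of sign $s$, let $\mathcal H_k$ be the set of maps whose stereographic coordinate
\[
w=\frac{\phi^x-is\,\phi^y}{1-\phi^z}
\]
is a rational function of $\zeta=x+iy$ of degree $|k|$ that vanishes at infinity. These maps have degree $k$ and exchange energy $8\pi|k|$. Conversely, every non-constant weakly harmonic map of finite energy with $\phi+\z\in L^4$ belongs to some $\mathcal H_k$ \cite{helein,su81,el}. This applies, in particular, when the last term in \eqref{eq:bog} vanishes.

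On $\mathcal H_k$ we have
\begin{equation}\label{eq:w}
|\uu|^2=\frac{4|w|^2}{1+|w|^2},\qquad |\f|^2=\frac{4|w|^2}{(1+|w|^2)^2}.
\end{equation}
Thus $\|v\|$ is always finite, and so is $[\uu]$, by \eqref{eq:sob}. However, $\uu\in L^2$ only if $w=O(\zeta^{-2})$. We set
\[
\mathcal X_k=\{\phi\in\mathcal H_k:\uu\in L^2\}\quad\text{for }|k|\ge2,\qquad \mathcal X_{\pm1}=\mathcal H_{\pm1}.
\]
An element of $\mathcal X_{\pm1}$ has $w=c/(\zeta-\zeta_0)$, and $\rho=|c|$ is its radius. In terms of the modified Bessel function $K_1$,
\begin{equation}\label{eq:bp}
\|v\|^2=4\pi\rho^2,\qquad |\hat\f|=2\rho^2K_1(\rho q),\qquad \int_{\sigma<q<1}|\hat\f|^2\,d^2q=8\pi\rho^2|\ln\sigma|+O(1)\quad\text{as }\sigma\to0 .
\end{equation}

We next compute $S$ for a field that equals $\uu_n(\rr)=(\f_n,v_n)$ in $\Omega_n$. Put $\alpha_n=i\q\cdot\hat\f_n/q$ and $\beta_n=\hat v_n$, and let $\chi_n(z)$ be the characteristic function of the $n$-th layer. For fixed $\q$, the transform of $\nabla\cdot\uu$ is $\sum_n(q\alpha_n\chi_n+\beta_n\chi_n')$, and the Green's function is $e^{-q|z-z'|}/(2q)$. Integration in $z$ and $z'$ gives the Fourier form of the formulas in \cite{gc,dsbm}:
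\begin{align}
S(\uu)&=\sum_{n=1}^N\Big\{\|v_n\|^2+\int p(q)\big(|\alpha_n|^2-|\beta_n|^2\big)d^2q\Big\}+\sum_{n<l}I_{nl},\label{eq:Sform}\\
I_{nl}=I_{ln}&=\re\int\kappa_{nl}(q)\,(\alpha_n-\beta_n)\overline{(\alpha_l+\beta_l)}\,d^2q\qquad(n<l),\label{eq:I}
\end{align}
where
\[
p(q)=\int_0^1(1-e^{-tq})\,dt,\qquad \kappa_{nl}(q)=\frac{(1-e^{-q})^2}{q}\,e^{-((l-n)a-1)q}.
\]
The function $p$ is concave and increases from $0$ to $1$. Moreover,
\begin{equation}\label{eq:ker}
0\le \tfrac q2-p\le Cq^2,\qquad 0\le q-\kappa_{nl}\le Cq^2,\qquad |I_{nl}|\le2[\uu_n][\uu_l].
\end{equation}
Since $S^{1/2}$ is a seminorm, \eqref{eq:Sform} applied to each layer also gives
\begin{equation}\label{eq:Sbound}
S(\uu)\le N\sum_n\big([\f_n]^2+\|v_n\|^2\big).
\end{equation}

We let $\delta\to0$, with $N$, $a$ and $k$ fixed, in one of two regimes:
\begin{enumerate}[(I)]
\item $|k|\ge2$, and $Q$ and $h$ are fixed. We put $\Lambda(\phi)=\eps\|\f\|^2-h\|v\|^2$.
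\item $|k|=1$, $h=0$ and $Q=1+\mu/|\ln\delta|$ with $\mu>0$ fixed. We put $\Lambda(\phi)=8\pi\mu\rho^2$.
\end{enumerate}
We identify $\phi=(\phi_1,\dots,\phi_N)\in\mathcal X_k^N$ with the map on $\Omega$ equal to $\phi_n(\rr)$ in $\Omega_n$, and define its reduced energy by
\begin{equation}\label{eq:F}
F(\phi)=\sum_{n=1}^NG(\phi_n)+\sum_{n<l}I_{nl},\qquad G(\phi_n)=\Lambda(\phi_n)+\int p\,\big(|\alpha_n|^2-|\beta_n|^2\big)d^2q .
\end{equation}
By \eqref{eq:W} and \eqref{eq:Sform}, we have $F=W$ in regime (I), and $F=8\pi\mu\sum_n\rho_n^2+S(\uu)-\|v\|^2$ in regime (II). Let $F_{\min}$ and $G_{\min}$ be the infima of $F$ and $G$, and let $\mathcal M$ be the set of minimizers of $F$. The property of $F$ that we need is the following.
\begin{itemize}
\item[(C)] $F_{\min}$ is finite, and every minimizing sequence has a subsequence which, after translations common to all layers, converges in $L^4$ to an element of $\mathcal M$.
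\end{itemize}

\section{From the reduced energy to three-dimensional skyrmions}
\label{s:3d}

\begin{theorem}\label{t:red}
Assume that {\rm(C)} holds in regime {\rm(I)} or {\rm(II)}. Then for all sufficiently small $\delta$ there is a stable skyrmion $\m_\delta$ of degree $k$, with
\[
E(\m_\delta)=8\pi N|k|+\delta^2\big(F_{\min}+o(1)\big).
\]
Every sequence $\delta\to0$ has a subsequence along which translates of $\m_\delta$ converge to an element of $\mathcal M$ uniformly on $\overline\Omega$, with gradients converging in $L^2(\Omega)$.
\end{theorem}

\begin{proof}
Let $D_0=8\pi N|k|$, let $s$ be the sign of $k$, and put $\bb=\partial_y\m-s\,\m\times\partial_x\m$. By (C), the set $\mathcal M$ is compact in $L^4$ up to translations. We will minimize $E$ over
\[
\mathcal U=\{\m\in\mathcal A:\operatorname{dist}_{L^4(\Omega)}(\m,\mathcal M)\le\eta\},
\]
with $\eta>0$ small and independent of $\delta$.

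\medskip\noindent{\bf Step 1.} We first recover the topological lower bound. There is $\eta_0>0$ with the following property: if $\psi:\R^2\to\Sp$ is within $\eta_0$ in $L^4$ of a component of an element of $\mathcal M$, and $\|\nabla\psi\|^2\le8\pi|k|+\eta_0$, then $\mathcal N(\psi)=k$. Otherwise, after translations, a sequence $\psi_j$ of degrees different from $k$ would converge in $L^4$ to some $\psi\in\mathcal H_k$, with $\limsup\|\nabla\psi_j\|\le\|\nabla\psi\|$. The gradients would then converge strongly, and the integers $\mathcal N(\psi_j)$ would converge to $k$.

Let $\m\in\mathcal U$ satisfy $\|\nabla\m\|^2\le D_0+1$. Choose $\phi\in\mathcal M$ so that $\g=\m-\phi$ has $\|\g\|_4\le2\eta$. Since $|\g|\le2$,
\[
\sup_z\int_{\R^2}|\g|^4\,d^2r\le\|\g\|_4^4+4\int_\Omega|\g|^3|\partial_z\m|\le\|\g\|_4^4+8\|\g\|_4^2\,\|\partial_z\m\| .
\]
We fix $\eta<\eta_0$ so that the right-hand side is less than $\eta_0^4$. Then almost every slice either has degree $k$, or has exchange energy above $8\pi|k|+\eta_0$. Using \eqref{eq:bog} in the first case and $|\bb|^2\le2|\nabla_\perp\m|^2$ in the second, we find
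\begin{equation}\label{eq:protect}
\int_{\Omega_n}|\nabla\m|^2\ge8\pi|k|\quad\text{for all }n,\qquad \|\partial_z\m\|^2+\|\bb\|^2\le C\big(\|\nabla\m\|^2-D_0\big).
\end{equation}

Now suppose that $\m\in\mathcal U$ and $E(\m)\le D_0+\delta^2(F_{\min}+1)$. By \eqref{eq:W} we have $W\ge-C$ on $\mathcal U$, so $\|\nabla\m\|^2\le D_0+C\delta^2$. Hence \eqref{eq:protect} applies for small $\delta$, and in particular $W(\m)\le F_{\min}+1$. Altogether,
\begin{equation}\label{eq:apriori}
\begin{gathered}
0\le\|\nabla\m\|^2-D_0\le C\delta^2,\qquad \|\partial_z\m\|+\|\bb\|\le C\delta,\\
\eps\|\uu\|^2+S(\uu)\le C,\qquad \|\uu\|^2\le C|\ln\delta| .
\end{gathered}
\end{equation}

\noindent{\bf Step 2.} We show that
\begin{equation}\label{eq:upper}
\inf_{\mathcal U}E\le D_0+\delta^2(F_{\min}+o(1)).
\end{equation}
Let $\phi\in\mathcal M$. In regime (I) it suffices to test with $\phi$. In regime (II) we multiply each $w_n$ by $\chi(|\rr|/L)$, where $L=|\ln\delta|/\delta$ and $\chi$ is a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The resulting $\m\in\mathcal A$ differs from $\phi$ only for $|\rr|>L$, where $|\m-\phi|\le C|\rr|^{-1}$ and $|\nabla\m|+|\nabla\phi|\le C|\rr|^{-2}$. Hence $\|\nabla\m\|^2\le D_0+CL^{-2}=D_0+o(\delta^2)$. By \eqref{eq:sob}, $\m-\phi$ tends to zero in $[\,\cdot\,]$ and in $L^4$. Therefore $v$ converges in $L^2$, and $S(\uu)$ converges by \eqref{eq:Sbound}. Finally, $\|\uu\|^2=8\pi\sum_n\rho_n^2\ln L+O(1)$, so that $W(\m)\to F(\phi)$.

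\medskip\noindent{\bf Step 3.} Let $\m=\m_\delta\in\mathcal U$ satisfy $E(\m)\le D_0+\delta^2(F_{\min}+o(1))$ along a sequence $\delta\to0$. We show that translates of a subsequence converge to an element of $\mathcal M$.

Choose the translations so that almost nearest elements of $\mathcal M$ converge in $L^4$. By \eqref{eq:apriori}, a subsequence of $\m_\delta$ converges almost everywhere, with weakly convergent gradients, to a $z$-independent map $\phi=(\phi_n)$. This map is within $\eta$ of $\mathcal M$. The exchange energy of each layer tends to $8\pi|k|$, so $\|\nabla\phi_n\|^2\le8\pi|k|$. By Step 1 and \eqref{eq:bog} we have $\phi_n\in\mathcal H_k$, and consequently $\nabla\m\to\nabla\phi$ strongly in $L^2$.

We work in one layer and mark the quantities belonging to $\phi$ with the index $0$. The functions $|P(\uu)-P(\uu_0)|$ are bounded in $L^2$ and tend to zero almost everywhere, hence weakly. Thus
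\[
\|\J-\J_0\|_1\le\|P(\uu)\|\,\|\nabla(\uu-\uu_0)\|+\int|P(\uu)-P(\uu_0)|\,|\nabla\uu_0|\to0 .
\]
By \eqref{eq:J},
\[
(\partial_y+sR_{\pi/2}\partial_x)\f=sR_{\pi/2}\J_x+\bb^\perp ,
\]
and the same holds for $\f_0$ with $\bb_0=0$. The symbol of the operator on the left is $q$ times a unitary matrix. Subtracting and averaging over the thickness, we get
\begin{equation}\label{eq:four}
|\av{\hat\f}-\hat\f_0|\le\frac{\|\J-\J_0\|_1+|\av{\hat\bb}|}{q}.
\end{equation}
We split $[\av\f-\f_0]^2$ into three ranges of $q$. The range $q<\delta$ contributes at most $2\delta\|\f\|^2+o(1)$. By \eqref{eq:four}, the range $\delta<q<1$ contributes at most $o(1)+2\delta^{-1}\|\bb\|^2$. The range $q>1$ contributes at most $\|\nabla(\f-\f_0)\|^2$. Hence $[\av\f-\f_0]\to0$ by \eqref{eq:apriori}.

Since $v$ is bounded in $L^2$, \eqref{eq:sob} also gives $[\av v-v_0]\to0$. Together with $\|\uu-\av\uu\|\le C\delta$, this shows that $\uu\to\uu_0$ in $L^4(\Omega)$, and so $v\to v_0$ in $L^2(\Omega)$. By \eqref{eq:Sbound},
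\[
S(\uu-\uu_0)^{1/2}\le\|\uu-\av\uu\|+S(\av\uu-\uu_0)^{1/2}\to0 .
\]

It remains to treat $\eps\|\uu\|^2$. In regime (I), Fatou's lemma gives $\|\uu_0\|\le\liminf\|\uu\|<\infty$. In regime (II), \eqref{eq:four} shows that the $L^2$ norm of $\av{\hat\f}-\hat\f_0$ over $\{\delta<q<1\}$ is $o(|\ln\delta|^{1/2})$. By \eqref{eq:bp} and the triangle inequality,
\begin{equation}\label{eq:log}
\int_{\Omega_n}|\f|^2\ge\big(8\pi\rho_n^2-o(1)\big)|\ln\delta| .
\end{equation}
In both regimes, $\phi\in\mathcal X_k^N$ and
\[
F(\phi)\le\liminf W(\m_\delta)\le\liminf\delta^{-2}\big(E(\m_\delta)-D_0\big)\le F_{\min}.
\]
Thus $\phi\in\mathcal M$, and the stated expansion of the energy holds.

\medskip\noindent{\bf Step 4.} We now fix a small $\delta$ and show that $E$ attains its infimum on $\mathcal U$. By \eqref{eq:upper}, a minimizing sequence $\m^j$ eventually satisfies \eqref{eq:apriori}. After translations chosen as in Step 3, a subsequence converges almost everywhere to some $\m\in\mathcal U$, and $\g^j=\m^j-\m\rightharpoonup0$ in $H^1$. We expand the quadratic terms in \eqref{eq:W} and apply the Brezis-Lieb lemma \cite[Theorem 1.9]{ll} to $\|\uu\|_4^4$:
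\[
E(\m^j)=E(\m)+\|\nabla\g^j\|^2+\delta^2\Big(\eps\|\g^j\|^2+S(\g^j)-\frac Q4\|\g^j\|_4^4\Big)+o(1).
\]
Applying \eqref{eq:sob} on each slice, we have
\[
\|\g^j\|_4^4\le C\sup_z\|\g^j(\cdot,z)\|^2\,\|\nabla\g^j\|^2\le C\|\g^j\|_{H^1}^2\|\nabla\g^j\|^2\le C|\ln\delta|\,\|\nabla\g^j\|^2 .
\]
Hence $E(\m)\le\liminf E(\m^j)$ if $\delta$ is small. Call this minimizer $\m_\delta$.

By \eqref{eq:upper} and Step 3, $\operatorname{dist}_{L^4}(\m_\delta,\mathcal M)\to0$. So for small $\delta$ the map $\m_\delta$ minimizes $E$ among all $\m'\in\mathcal A$ with $\|\m'-\m_\delta\|_4\le\eta/2$. As $\|\m'-\m_\delta\|_4^4\le4\|\m'-\m_\delta\|^2$, property iii) of a stable skyrmion follows.

\medskip\noindent{\bf Step 5.} Finally, we exclude Bloch points by a version of the small energy argument of \cite{su82}. It suffices to argue along a subsequence converging to $\phi\in\mathcal M$ as in Step 3. Extend $\m=\m_\delta|_{\Omega_n}$ by even reflection across both faces of the layer. Let $B_r$ be a ball centered in $\overline\Omega_n$, with $r\le r_0$ for a small $r_0<\frac12$ independent of $\delta$, and put $\Theta(r)=\int_{B_r}|\nabla\m|^2$.

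A modification of $\m$ in $B_r\cap\Omega_n$ is a competitor in Step 4. Since $S(\uu)\le C$, it changes $W$ by at most $Cr^{3/2}$. Therefore
\begin{equation}\label{eq:almost}
\Theta(r)\le\int_{B_r}|\nabla\m'|^2+C\delta^2r^{3/2}
\end{equation}
for every $\m'\in H^1(B_r;\Sp)$ equal to $\m$ on $\partial B_r$. If $B_r$ crosses a face, this follows by using the two parts of $\m'$ as separate competitors, one of them reflected, and adding the results.

Let $\mathbf H$ be the harmonic extension of $\m|_{\partial B_r}$. Expansion in spherical harmonics gives $\int_{B_r}|\nabla\mathbf H|^2\le\frac r2\Theta'(r)$ for almost every $r$. By the Poincar\'e inequality on the two-dimensional sphere, the mean oscillation of $\m$ on every spherical cap is at most $C\Theta'(r)^{1/2}$. The Poisson kernel is dominated by a geometrically convergent sum of averages over concentric dyadic caps, so $1-|\mathbf H|\le C\Theta'(r)^{1/2}$ in $B_r$ (compare \cite{bn}). Hence there is a universal $c_0>0$ such that $\Theta'(r)\le c_0$ implies $|\mathbf H|^2\ge\frac34$. Taking $\m'=\mathbf H/|\mathbf H|$ in \eqref{eq:almost}, we conclude that for almost every $r\le r_0$
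\begin{equation}\label{eq:alt}
\text{either}\quad\Theta'(r)>c_0\quad\text{or}\quad r\Theta'(r)\ge\tfrac32\Theta(r)-C\delta^2r^{3/2}.
\end{equation}

Put $\vartheta(r)=r^{-5/4}\Theta(r)$. Since $\nabla\phi$ is bounded and $\nabla\m\to\nabla\phi$ in $L^2$, we have $\Theta(r)\le Cr^3+o(1)$, uniformly in the center of the ball. We can therefore fix $r_1\le r_0$ such that $\frac52r_1^{1/4}\le c_0$ and $\vartheta(r_1)<1$ for all small $\delta$. If $r\le r_1$, $1\le\vartheta(r)\le2$ and $\delta$ is small, each alternative in \eqref{eq:alt} gives $r\Theta'\ge\frac54\Theta$, that is, $\vartheta'\ge0$. So $\min\{2,\max\{1,\vartheta\}\}$ is non-decreasing on $(0,r_1]$, which forces $\vartheta\le1$ there.

By Morrey's lemma, $\m_\delta$ is bounded in $C^{1/8}(\overline\Omega)$. Since $\uu\in L^2$, it tends to $-\z$ at infinity. Moreover, the convergence to $\phi$ in $L^4$ improves to uniform convergence, so every slice has degree $k$ for small $\delta$.
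\end{proof}

\section{Application to skyrmions of higher degree}
\label{s:high}

Condition (C) may fail because a layer loses part of its degree, or because the skyrmions in different layers move apart. We begin with three observations that are valid in both regimes.

First, by the Riemann-Lebesgue lemma $I_{nl}\to0$ when one of two fixed profiles is translated to infinity. Hence $F_{\min}\le NG_{\min}$. Replacing $\phi_n$ by a distant almost minimizer of $G$, we also see that along any minimizing sequence
\begin{equation}\label{eq:replace}
\limsup\Big(G(\phi_n)+\sum_{l\ne n}I_{nl}\Big)\le G_{\min}\qquad\text{for every }n .
\end{equation}

Second, suppose that along a minimizing sequence each $\phi_n$, after its own translation, converges to an element of $\mathcal X_k$ in $[\,\cdot\,]$, and hence in $L^4$. Pass to a subsequence on which each relative translation converges or tends to infinity. This divides the layers into \emph{clusters}, each with a limit configuration. The energy of a cluster is \eqref{eq:F} with the sums restricted to its layers. As $\Lambda$ is lower semicontinuous and the other terms are continuous,
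\begin{equation}\label{eq:cluster}
F_{\min}\ge\text{the sum of the energies of the clusters}.
\end{equation}
If there is only one cluster, it is a minimizer, and the sequence converges as required in (C).

Third, let $K\in L^1(\R^2)$ satisfy $\re K\le-cq$ near $\q=0$, with $c>0$. Then
\begin{equation}\label{eq:gauss}
\re\int e^{i\q\cdot\rr}K(\q)\,d^2q<0\qquad\text{for some }\rr\in\R^2 .
\end{equation}
Indeed, a Gaussian average of the left-hand side over $\rr$ equals $\int e^{-L^2q^2}\re K\,d^2q$, which is negative for large $L$.

As test maps we use $\Phi_k\in\mathcal X_k$, given by $w=\zeta^{-|k|}$. If $(\f,v)$ belongs to $\Phi_k$, then Lemmas \ref{l:iso} and \ref{l:sym} in the Appendix yield
\begin{equation}\label{eq:test}
G(\Phi_k(\cdot/\rho))=\rho^2\Big\{(Q-1-|k|h)\|\f\|^2+\int p(q/\rho)\big(\tfrac12|\hat\f|^2-|\hat v|^2\big)d^2q\Big\}.
\end{equation}

\begin{theorem}\label{t:field}
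Let $N\ge1$, $a>1$, $Q>1$ and $|k|\ge2$. There exists $\tau_0>0$ such that {\rm(C)} holds whenever
\[
0<Q-1-|k|h<\tau_0 .
\]
Consequently, for every such $h$ and all sufficiently small $\delta$ there is a stable skyrmion of degree $k$.
\end{theorem}

\begin{proof}
Put $\tau=Q-1-|k|h$. We may assume that $h\ge(Q-1)/(2|k|)$. In Steps 1 and 2 the constants do not depend on $\tau$.

\medskip\noindent{\bf Step 1.} By \eqref{eq:test}, \eqref{eq:ker} and Lemma \ref{l:sym}, we have $G(\Phi_k(\cdot/\rho))\le C\tau\rho^2-c\rho+C$. Hence $G_{\min}\le-c/\tau$ for small $\tau$.

For $\phi\in\mathcal X_k^N$ put $t_n=\|\f_n\|$. Lemma \ref{l:iso} gives $\|v_n\|^2\le(|k|-1)t_n^2$. Thus $\Lambda(\phi_n)\ge\tau t_n^2$, and $[\uu_n]^2\le Ct_n$ by \eqref{eq:sob}. It follows from \eqref{eq:ker} that
\begin{equation}\label{eq:coer}
F(\phi)\ge\sum_n(\tau t_n^2-Ct_n).
\end{equation}
So $F_{\min}$ is finite, and since $F_{\min}<0$, we may assume $t_n\le C/\tau$ along a minimizing sequence.

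\medskip\noindent{\bf Step 2.} We show that no layer splits. The equation $\partial_y\phi=s\,\phi\times\partial_x\phi$ passes to weak limits. Hence Lemma \ref{l:prof} applies to the $n$-th layer of a minimizing sequence, and all its profiles have degrees $k_i$ of the same sign as $k$. Suppose that none of them has degree $k$. Then $|k_i|\le|k|-1$, and Lemmas \ref{l:iso} and \ref{l:prof} give $\|v_n\|^2\le(|k|-2)t_n^2+o(1)$. Therefore $\Lambda(\phi_n)\ge ht_n^2-o(1)$, and
\[
G(\phi_n)+\sum_{l\neq n}I_{nl}\ge ht_n^2-Ct_n-C\sqrt{t_n/\tau}-o(1)\ge-C\tau^{-2/3}.
\]
For small $\tau$ this contradicts \eqref{eq:replace}. So there is exactly one profile, of degree $k$, and translates of $\phi_n$ converge to it in $L^4$. The gradients converge strongly, since their norms are constant. By \eqref{eq:sob}, the convergence also holds in $[\,\cdot\,]$.

\medskip\noindent{\bf Step 3.} Suppose that there are at least two clusters, and select two of them. The rotation
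\[
(\f(\rr),v(\rr))\mapsto(-\f(-\rr),v(-\rr))
\]
of all layers of a cluster preserves its energy and replaces $\alpha_n,\beta_n$ by their complex conjugates. Translate the second cluster by $\rr$, and average the interaction of the two clusters over the four choices of rotating them or not beforehand. The result has the form $\re\int e^{i\q\cdot\rr}K\,d^2q$, with
\[
K=\sum\kappa_{nl}\,(\re\alpha_n-\re\beta_n)(\re\alpha_l+\re\beta_l),
\]
where the sum is over the pairs $n<l$ with one index in each cluster.

Since $w_n=c_n\zeta^{-2}+O(\zeta^{-3})$, the odd part of $\f_n$ is $O(|\rr|^{-3})$. It is therefore integrable, with integral zero. As $\re\alpha_n$ depends only on this odd part, $\re\alpha_n\to0$ as $\q\to0$. On the other hand, $\beta_n\to\frac1{2\pi}\int v_n>0$. Thus $K\le-cq$ near the origin. By \eqref{eq:gauss}, the two clusters have negative interaction in some position. Sending the remaining clusters to infinity, we contradict \eqref{eq:cluster}. This proves (C), and Theorem \ref{t:red} completes the proof.
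\end{proof}

We next turn to zero field. The idea of obtaining infinitely many degrees from the nonlinear growth of the minimal energy goes back to Lin and Yang \cite{ly}, who used it for the Faddeev model.

\begin{theorem}\label{t:zero}
Let $N=1$, $h=0$, $Q>1$ and $s=\pm1$. There is an infinite set $\mathcal D$ of integers $j\ge2$, with
\[
Q<\min\mathcal D\le Q+\tfrac32 ,
\]
such that for each $j\in\mathcal D$ and all sufficiently small $\delta$ there is a stable skyrmion of degree $sj$. In particular, $j\in\mathcal D$ if $j-1\le Q<j-\frac12$.
\end{theorem}

\begin{proof}
For $j\ge2$ let $g_j$ be the infimum of $G$ over $\mathcal X_{sj}$. It is finite by \eqref{eq:coer}, which holds here with $\tau=Q-1$. Define
\[
\gamma_j=\min\Big(\{0\}\cup\{g_i/i:2\le i<j\}\Big),\qquad \mathcal D=\{j\ge2:g_j<j\gamma_j\}.
\]

\noindent{\bf Step 1.} Let $j\in\mathcal D$. A minimizing sequence is bounded in $L^2$ by \eqref{eq:coer} and Lemma \ref{l:iso}. Lemma \ref{l:prof} yields profiles $\psi^i\in\mathcal X_{sj_i}$ with $j_i\ge2$ and $\sum j_i\le j$. By that lemma and \eqref{eq:W}, $g_j\ge\sum_iG(\psi^i)$. If all $j_i<j$, or if there are no profiles, then $g_j\ge\gamma_j\sum j_i\ge j\gamma_j$, which is false. So there is a single profile of degree $sj$, and it is a minimizer. Hence (C) holds, and Theorem \ref{t:red} applies.

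\medskip\noindent{\bf Step 2.} The least element of $\mathcal D$ is the least $j$ with $g_j<0$. By Lemma \ref{l:iso},
\[
G=(Q-1)\|\f\|^2-\|v\|^2+S(\uu)\ge(Q-j)\|\f\|^2 ,
\]
so $g_j\ge0$ for $j\le Q$. As $\rho\to0$, the expression in braces in \eqref{eq:test} tends to $(Q+\frac12-j)\|\f\|^2$, so $g_j<0$ for $j>Q+\frac12$. This gives the bounds on $\min\mathcal D$ and the last assertion.

\medskip\noindent{\bf Step 3.} We take $\rho=j$ in \eqref{eq:test}. Since $\|\f\|^2\le2\pi^2/j$ by Lemma \ref{l:sym},
\[
\frac{g_j}j\le2\pi^2Q-\int jp(q/j)\,|\hat v|^2\,d^2q,\qquad v=\frac2{1+|\rr|^{2j}} .
\]
As $j\to\infty$, we have $jp(q/j)\to q/2$, and $v$ converges in $L^1$ to twice the characteristic function of the unit disc. This function is not in $H^{1/2}$, so the integral tends to infinity by Fatou's lemma. Thus $g_j/j\to-\infty$, and $\mathcal D$ is infinite.
\end{proof}

We do not know whether $\mathcal D$ contains all integers greater than $Q+\frac12$.

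\section{Application to skyrmions of degree $\pm1$}
\label{s:one}

The elements of $\mathcal X_1$ are the Belavin-Polyakov profiles with center $\rr_n$, radius $\rho_n$ and angle $\theta_n$:
\[
\f_n=-\frac{2\rho_nR_{\theta_n}(\rr-\rr_n)}{\rho_n^2+|\rr-\rr_n|^2},\qquad v_n=\frac{2\rho_n^2}{\rho_n^2+|\rr-\rr_n|^2}.
\]
They are of Bloch type if $\cos\theta_n=0$ and of N\'eel type if $\cos\theta_n=\pm1$. Their transforms are
\begin{equation}\label{eq:ab}
\alpha_n=-2\rho_n^2\cos\theta_n\,K_1(\rho_nq)\,e^{-i\q\cdot\rr_n},\qquad \beta_n=2\rho_n^2K_0(\rho_nq)\,e^{-i\q\cdot\rr_n}.
\end{equation}

\begin{theorem}\label{t:one}
Let $h=0$ and $Q=1+\mu/|\ln\delta|$. There is $\mu_-=\mu_-(N,a)>0$ such that {\rm(C)} holds, and hence a stable skyrmion of degree $k$ exists for all sufficiently small $\delta$, in each of the following cases:
\begin{enumerate}[i)]
\item $k=1$, $N\le2$ and $0<\mu<\frac12$;
\item $k=1$, $N$ is arbitrary and $0<\mu<\mu_-$;
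\item $k=-1$, $N=2$ and $0<\mu<\mu_-$.
\end{enumerate}
In case {\rm i)} with $N=1$, the elements of $\mathcal M$ are of Bloch type. In case {\rm i)} with $N=2$, they satisfy
\[
\rr_1=\rr_2,\qquad\rho_1=\rho_2,\qquad\cos\theta_1=-\cos\theta_2>0,
\]
and they are of N\'eel type if $\mu<\mu_-$.
\end{theorem}

\begin{proof}
We take $\mu_-\le\frac12$. By scaling, $[\uu_n]^2=C\rho_n$. Hence $F\ge\sum_n(8\pi\mu\rho_n^2-C\rho_n)$, so $F_{\min}$ is finite and the radii are bounded along minimizing sequences. All terms involving the $n$-th layer tend to zero with $\rho_n$, and in particular $G_{\min}\le0$.

\medskip\noindent{\bf Step 1.} Let $k=1$ and $\mu<\frac12$. By \eqref{eq:ab}, for a fixed radius $G$ is minimized exactly by the Bloch profiles. For these, $G/\rho^2\to8\pi\mu-4\pi$ as $\rho\to0$, so $G_{\min}<0$.

Whenever $G_{\min}<0$, the radii stay away from zero along minimizing sequences, by \eqref{eq:replace}. Then \eqref{eq:cluster} applies, and this proves (C) for $N=1$. For $N=2$, place a minimizer $(\f,v)$ of $G$ in the first layer and $(-\f,v)$ in the second. This gives $I_{12}=-\int\kappa_{12}|\alpha_1-\beta_1|^2<0$. Thus $F_{\min}<2G_{\min}$, and there is only one cluster.

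\medskip\noindent{\bf Step 2.} Let $F^0$ be obtained from $F$ by replacing $p$ with $q/2$ and $\kappa_{nl}$ with $q$. These are the thin film kernels of \cite{dsbm}. By \eqref{eq:ker}, $|F-F^0|\le C$ on any set of layers, with $C$ independent of $\mu$. By scaling, the infimum of $F^0$ on a set of $n$ layers is $c_n/\mu$, where $c_n$ does not depend on $\mu$ or on the set chosen. For $k=1$ we have $c_1<0$, and we claim that
\begin{equation}\label{eq:sub}
c_n<c_j+c_{n-j}\qquad\text{for }0<j<n .
\end{equation}

Suppose that this is known for fewer than $n$ layers. Since \eqref{eq:replace} and \eqref{eq:cluster} also hold for $F^0$, the infima for $j$ and $n-j$ layers are attained. Put one minimizer in the lowest $j$ layers and the other in the remaining ones. By \eqref{eq:I}, reversing the order of the layers within a block, and changing the sign of all $\f_i$ in it, preserves the value of $F^0$ on that block. We average the interaction of the two blocks over the four resulting choices. All terms containing $\alpha_i$ cancel, and we are left with the integral in \eqref{eq:gauss} for
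\[
K=-q\sum_{i\le j<l}\beta_i\overline{\beta_l}.
\]
By \eqref{eq:ab}, $\re K\le-cq$ near the origin. So the interaction is negative in some position, which proves \eqref{eq:sub}.

If a minimizing sequence for $F$ had two or more clusters, of sizes $n_i$, then \eqref{eq:cluster} would give $c_N/\mu+C\ge\sum_ic_{n_i}/\mu$. For small $\mu$ this contradicts \eqref{eq:sub}, and case ii) follows.

\medskip\noindent{\bf Step 3.} Let $k=-1$ and $N=2$. If $G_{\min}<0$, Step 1 applies. If $G_{\min}=0$, it suffices to show that $F_{\min}<0$, since this excludes both the collapse of a layer and the separation of the two layers. Take the pair $(\f,v)$, $(-\f,v)$ of radius $\rho$, centered at the origin. Here $\beta_1$ is radial and $\alpha_1$ has zero mean on circles, so
\[
F^0=16\pi\mu\rho^2+\int q\big(|\alpha_1|^2-|\beta_1|^2-|\alpha_1-\beta_1|^2\big)d^2q=16\pi\mu\rho^2-2[v]^2=16\pi\mu\rho^2-c\rho .
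\]
Hence $F_{\min}\le C-c/\mu<0$ for small $\mu$.

\medskip\noindent{\bf Step 4.} It remains to describe $\mathcal M$ for $k=1$ and $N=2$. Completing the square in $I_{12}$, as in reflection positivity arguments, we write
\[
F=\Gamma(\rho_1,\cos\theta_1)+\Gamma(\rho_2,-\cos\theta_2)+\frac12\int\kappa_{12}\,|\alpha_1-\beta_1+\alpha_2+\beta_2|^2\,d^2q ,
\]
where, with $K_0$ and $K_1$ evaluated at $\rho q$,
\[
\Gamma(\rho,t)=8\pi\mu\rho^2+4\rho^4\int\Big(p\,(t^2K_1^2-K_0^2)-\tfrac12\kappa_{12}\,(tK_1+K_0)^2\Big)d^2q .
\]
By \eqref{eq:ab}, the square vanishes if $\rr_1=\rr_2$, $\rho_1=\rho_2$ and $\cos\theta_1=-\cos\theta_2$. Conversely, if it vanishes, the phases give $\rr_1=\rr_2$, the exponential decay rates give $\rho_1=\rho_2$, and then $\cos\theta_1=-\cos\theta_2$. So every minimizer has this form, and $(\rho_1,\cos\theta_1)$ minimizes $\Gamma$.

We have $\Gamma(\rho,t)=\Gamma(\rho,0)-\Gamma_1(\rho)t+\Gamma_2(\rho)t^2$ with $\Gamma_1>0$, so the optimal $t\in[-1,1]$ is positive. By \eqref{eq:ker}, $|\Gamma_2|\le C$ and $\Gamma_1\ge c\rho-C$, so the optimal $t$ equals $1$ for large $\rho$. Finally, $-C\rho_1\le F_{\min}\le c_2/\mu+C$ shows that $\rho_1\to\infty$ as $\mu\to0$.
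\end{proof}

By Theorem \ref{t:red}, for $\mu<\mu_-$ the bilayer skyrmions converge uniformly to a N\'eel pair with the symmetry and chirality found in \cite[Theorem 2]{dsbm}. Theorems \ref{t:field} and \ref{t:one} together show that every non-zero degree occurs in bilayers for suitable parameters.

\section{Absence of low degree skyrmions below a critical thickness}
\label{s:none}

In \cite{bms20,bms21}, compact skyrmions of degree one are distinguished from bubbles by the requirement that their exchange energy be less than $16\pi$. We now show that at zero field no local minimizer stays a fixed amount below this level when the layers are too thin.

\begin{theorem}\label{t:none}
Let $h=0$. Along a sequence $\delta\to0$, let $Q=Q_\delta>1$ be bounded, and let $\m_\delta\in\mathcal A$, $\m_\delta\not\equiv-\z$, be local minimizers of $E$ with respect to the $H^1$ norm.
\begin{enumerate}[i)]
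\item There is $\mu_+=\mu_+(N,a)$, equal to $\frac12$ for $N=1$, such that if $\liminf\,(Q-1)|\ln\delta|>\mu_+$, then
\[
\liminf_{\delta\to0}\ \max_n\int_{\Omega_n}|\nabla\m_\delta|^2\ge16\pi .
\]
\item If $N=1$ and $Q$ is fixed, then $\liminf\|\nabla\m_\delta\|^2\ge8\pi\lceil Q\rceil$.
\end{enumerate}
\end{theorem}

\begin{proof}
We write $\m=\m_\delta$ and $\ell=\|v\|>0$. In both cases $\eps=Q-1\ge c/|\ln\delta|$. Arguing by contradiction along a subsequence, we assume that the exchange energy of every layer is at most $M$, where $M<16\pi$ in case i) and $M<8\pi\lceil Q\rceil$ in case ii).

\medskip\noindent{\bf Step 1.} In one layer, rotate $\m$ about a fixed axis through the angle $t\psi(\rr)$, with $\psi\in C_c^\infty(\R^2)$, and differentiate at $t=0$. Since $W$ is a bounded quadratic form of $\uu\in L^2$, we obtain in each layer
\begin{equation}\label{eq:EL}
\nabla_\perp\cdot\av{\m\times\nabla_\perp\m}=\mathbf T,\qquad\|\mathbf T\|\le C\delta^2\|\uu\| .
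\end{equation}
By \eqref{eq:J}, the in-plane part of this equation reads
\begin{equation}\label{eq:ELf}
\Delta\av\f=\nabla_\perp\cdot\av\J+R_{\pi/2}\mathbf T^\perp .
\end{equation}
As $\|\J\|_1\le C\|\uu\|_4^2\|\nabla\m\|\le C\ell$, it follows that
\begin{equation}\label{eq:fbound}
|\av{\hat\f}|\le C\ell\,q^{-1}+|\hat{\mathbf T}|\,q^{-2}.
\end{equation}

\noindent{\bf Step 2.} Following Derrick \cite{derrick}, we differentiate the energy of $\m(\rr/\lambda,z)$ at $\lambda=1$. This gives
\begin{equation}\label{eq:derrick}
\delta^{-2}\|\partial_z\uu\|^2+\eps\|\f\|^2+Z(\uu)=0,\qquad Z(\uu)=\frac12\frac{d}{d\lambda}\Big|_{\lambda=1}S\big(\uu(\rr/\lambda,z)\big)-\|v\|^2 .
\end{equation}
With $\xi=(\q,\xi_3)$ and $\xi_\lambda=(\q,\lambda\xi_3)$, we have $S(\uu(\rr/\lambda,z))=\lambda^2\int|\xi_\lambda\cdot\mathcal F\uu|^2|\xi_\lambda|^{-2}d^3\xi$. So $Z$ is a bounded quadratic form on $L^2$, and
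\[
|Z(\uu)-Z(\av\uu)|\le C\|\uu\|\,\|\partial_z\uu\|\le\tfrac12\delta^{-2}\|\partial_z\uu\|^2+C\delta^2\|\uu\|^2 .
\]
By \eqref{eq:Sform}, with $\alpha_n$ and $\beta_n$ computed from $\av\uu$,
\[
Z(\av\uu)=\sum_n\int\big(p-\tfrac12qp'\big)\big(|\alpha_n|^2-|\beta_n|^2\big)d^2q+Y .
\]
Here $Y$ is the sum of the terms \eqref{eq:I} with kernels $\kappa_{nl}-\frac12q\kappa_{nl}'$, which are bounded in modulus by $Cqe^{-cq}$. In particular, $Y=0$ for $N=1$.

By concavity, $0\le p-\frac12qp'\le p\le\min\{1,q/2\}$. We estimate $Y$ by using \eqref{eq:fbound} for $q>\delta$ and Plancherel's identity for $q<\delta$, which gives $|Y|\le C\ell^2+C\delta\|\uu\|^2$. Since $\|\uu\|^2=\|\f\|^2+\ell^2$ and $\delta=o(\eps)$, \eqref{eq:derrick} yields
\begin{equation}\label{eq:key}
\tfrac12\delta^{-2}\|\partial_z\uu\|^2+\eps\|\f\|^2\le(C_1+o(1))\,\ell^2 .
\end{equation}
Here $C_1=1$ if $N=1$, and in case i) the constant $C_1$ depends only on $N$ and $a$. We set $\mu_+=C_1/2$.

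We also need a bound on the size of $\m$. Since $|\nabla v|\le|\f||\nabla\m|$, the Sobolev inequality in $\R^2$ gives $\|\av v\|\le C\|\nabla_\perp v\|_1\le C\|\f\|$. By \eqref{eq:key}, $\|v-\av v\|\le C\delta\ell$, so $\|\uu\|\le C\|\f\|$. Furthermore, $|Z(\av\uu)|\le C\|\uu\|$ by \eqref{eq:sob}. Thus \eqref{eq:derrick} implies $\eps\|\uu\|^2\le C\|\uu\|+C\delta^2\|\uu\|^2$, and
\begin{equation}\label{eq:size}
\ell\le\|\uu\|\le C/\eps\le C|\ln\delta| .
\end{equation}

\noindent{\bf Step 3.} We replace $\m$ by $\m(\ell\rr,z)$ without changing the notation, and put $\sigma=\delta|\ln\delta|$. The horizontal exchange energy is unchanged. By \eqref{eq:key} and \eqref{eq:size}, equations \eqref{eq:EL} and \eqref{eq:ELf} now hold with
\[
\|v\|=1,\qquad\eps\|\f\|^2\le C_1+o(1),\qquad\|\uu-\av\uu\|\le C\delta,\qquad\|\mathbf T\|\le C\sigma^2,
\]
and \eqref{eq:fbound} holds with $\ell$ replaced by $1$. Splitting at $q=\sigma$ and $q=1$, we find in each layer
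\[
\int q^{2/3}|\av{\hat\f}|^2\,d^2q\le\sigma^{2/3}\|\f\|^2+C\big(1+\sigma^{-4}\|\mathbf T\|^2\big)+M\le C .
\]
By the embedding $\dot H^{1/3}(\R^2)\subset L^3$ and $\|v\|=1$, the averages $\av\uu$ are bounded in $L^3$.

Any local limit $\phi$ of translates of $\av\m$ is also a local limit of the same translates of $\m$. Hence it takes values in $\Sp$, and by \eqref{eq:EL} it satisfies $\nabla\cdot(\phi\times\nabla\phi)=0$. This means that $\phi$ is weakly harmonic. So Lemma \ref{l:prof} applies to $\av\uu$ in each layer, and the profiles $(\f^i,v^i)$ of all layers together satisfy
\begin{equation}\label{eq:mass}
\sum_i\|v^i\|^2=1 .
\end{equation}

In case ii) the fields $\uu$ are bounded in $L^2$. Let $j$ be the largest of the $|k_i|$. By Lemmas \ref{l:iso} and \ref{l:prof},
\[
1\le(j-1)\sum_i\|\f^i\|^2\le\frac{j-1}{Q-1}.
\]
Hence $j\ge\lceil Q\rceil$, which contradicts $8\pi j\le M$.

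\medskip\noindent{\bf Step 4.} In case i) each layer has at most one profile, and its degree is $\pm1$. Consider a layer with a profile $\uu_0$ of radius $\rho_n$. After a translation, $\uu\to\uu_0$ in $L^4(\Omega_n)$ and $\nabla_\perp\uu\rightharpoonup\nabla_\perp\uu_0$ in $L^2(\Omega_n)$. We write
\[
\J-\J_0=\big(P(\uu)-P(\uu_0)\big)\nabla_\perp\uu+P(\uu_0)\nabla_\perp(\uu-\uu_0).
\]
The first term tends to zero in $L^1$. The averaged transform of the second tends to zero uniformly for $q\le1$, because the set $\{e^{-i\q\cdot\rr}P(\uu_0):q\le1\}$ is compact in $L^2$. Subtracting $\Delta\f_0=\nabla_\perp\cdot\J_0$ from \eqref{eq:ELf}, we obtain
\[
|\av{\hat\f}-\hat\f_0|\le o(1)\,q^{-1}+|\hat{\mathbf T}|\,q^{-2}\qquad\text{for }q\le1 .
\]
The $L^2$ norm of the right-hand side over $\{\sigma<q<1\}$ is $o(|\ln\delta|^{1/2})$. Since $|\ln\sigma|/|\ln\delta|\to1$, \eqref{eq:bp} again gives \eqref{eq:log}.

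By \eqref{eq:mass}, $\sum_n4\pi\rho_n^2=1$, so summing over these layers gives $\|\f\|^2\ge(2-o(1))|\ln\delta|$. Together with $\eps\|\f\|^2\le C_1+o(1)$, this implies $\limsup\eps|\ln\delta|\le\mu_+$, contrary to the assumption.
\end{proof}

For a single film, Theorems \ref{t:one} and \ref{t:none} show that the constant $\frac12$ is sharp. By Theorem \ref{t:zero}, the bound in part ii) is attained whenever $j-1<Q<j-\frac12$ for an integer $j\ge2$. For $N\ge2$ we have not determined the exact threshold. For every $N$, however, stacks with exchange energy close to $8\pi$ per layer cannot be local minimizers when $h=0$, $Q$ is fixed and $\delta$ is small. Thus, in this limit, the stray field-stabilized skyrmions of the reduced models in \cite{bms21,dsbm} have no three-dimensional counterpart. The parameters simulated in \cite{dsbm} correspond to $(Q-1)|\ln\delta|\approx0.16$, which is below $\frac12$.

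\appendix
\section{Appendix}

The first lemma is an application of the classical length-area method (see, e.g., \cite{ps}).

\begin{lemma}\label{l:iso}
Let $|k|\ge2$ and $\phi\in\mathcal X_k$. Then $\|v\|^2\le(|k|-1)\|\f\|^2$, with equality for $\phi=\Phi_k$.
\end{lemma}

\begin{proof}
For $t>0$ let $V(t)$ be the area of $\{|w|>t\}$. This set is bounded and contains all $|k|$ poles of $w$. By the argument principle and the coarea formula, for all but finitely many $t$,
\[
\int_{\{|w|=t\}}|\nabla\ln|w||=2\pi|k|,\qquad\int_{\{|w|=t\}}|\nabla\ln|w||^{-1}=-tV'(t).
\]
The isoperimetric and Cauchy-Schwarz inequalities give
\[
4\pi V(t)\le\mathcal H^1(\{|w|=t\})^2\le-2\pi|k|\,tV'(t).
\]
By \eqref{eq:w},
\[
\|\f\|^2+\|v\|^2=\int_0^\infty\frac{8t\,V(t)}{(1+t^2)^2}\,dt\le-|k|\int_0^\infty\frac{4t^2\,V'(t)}{(1+t^2)^2}\,dt=|k|\,\|\f\|^2 .
\]
For $w=\zeta^{-|k|}$ all these inequalities are equalities.
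\end{proof}

The next lemma is a standard form of concentration compactness \cite{lions}.

\begin{lemma}\label{l:prof}
Let $\uu_j:\R^2\to\R^3$ be bounded in $L^3\cap L^\infty$, with $\|\nabla\uu_j\|^2\le M$. Suppose that every non-zero $L^2_{\rm loc}$ limit of translates of a subsequence has the form $\phi+\z$ with $\phi\in\mathcal H_k$ for some $k\neq0$. Then, along a subsequence, there are finitely many such limits $\mathbf U^i=(\f^i,v^i)$ (possibly none) of degrees $k_i$, called profiles, and points $\rr^i_j$ whose mutual distances tend to infinity, such that
\[
8\pi\sum_i|k_i|\le M,\qquad\Big\|\uu_j-\sum_i\mathbf U^i(\cdot-\rr^i_j)\Big\|_4\to0,\qquad\tfrac14\|\uu_j\|_4^4\to\sum_i\|v^i\|^2 .
\]
If $\uu_j$ is bounded in $L^2$, then $\mathbf U^i\in L^2$ and $|k_i|\ge2$. In that case $\liminf B(\uu_j)\ge\sum_iB(\mathbf U^i)$ for every bounded, non-negative, translation invariant quadratic form $B$ on $L^2$.
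\end{lemma}

\begin{proof}
Suppose that some profiles $\mathbf U^i=\lim\uu_j(\cdot+\rr^i_j)$ have been found, and let $\g_j=\uu_j-\sum_i\mathbf U^i(\cdot-\rr_j^i)$. Translated by any $\rr^i_j$, both $\g_j$ and the other profiles tend to zero weakly. So all mixed terms vanish in the limit when we expand $\|\nabla\uu_j\|^2$ or, if the sequence is bounded in $L^2$, $B(\uu_j)$. This gives the two inequalities in the statement.

Tile $\R^2$ by unit squares $T$. On each of them $\|\g_j\|_{L^4(T)}\le C(\|\g_j\|_{L^3(T)}+\|\nabla\g_j\|_{L^2(T)})$. Hence $\sum_T\|\g_j\|_{L^4(T)}^3\le C$, and $\|\g_j\|_4^4\le C\sup_T\|\g_j\|_{L^4(T)}$. If $\g_j$ does not tend to zero in $L^4$, Rellich's theorem gives translates of a subsequence with a non-zero local limit. Their centers move away from all the $\rr^i_j$, so this limit is a new profile of $\uu_j$. The process stops after at most $M/(8\pi)$ steps. The convergence of $\|\uu_j\|_4^4$ then follows from the separation of the points.
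\end{proof}

The last lemma shows that for $\Phi_k$ the gain from the surface charges exceeds the cost of the volume charges.

\begin{lemma}\label{l:sym}
Let $j=|k|\ge2$, and let $\f$, $v$ and $\alpha$ belong to $\Phi_k$. Then the mean of $|\alpha|^2$ over each circle $|\q|=q$ equals $\frac12|\hat\f|^2$, and
\[
\|\f\|^2\le2\pi^2/j,\qquad[\f]^2<2[v]^2 .
\]
\end{lemma}

\begin{proof}
In polar coordinates,
\[
\f=\frac{2r^j}{1+r^{2j}}(\cos k\varphi,\sin k\varphi),\qquad v=\frac2{1+r^{2j}} .
\]
The transform $\hat\f$ has the same angular dependence as $\f$. Hence $|\hat\f|$ is radial and $|\alpha|^2=|\hat\f|^2\cos^2((k-1)\varphi)$, where $\varphi$ is now the polar angle of $\q$. This proves the first claim.

Let $A_n=\int_0^\infty(1+t^j)^{-n}dt$. Then $A_1=\frac{\pi/j}{\sin(\pi/j)}\le\frac\pi2$ and $A_{n+1}=(1-\frac1{nj})A_n$. Therefore
\[
\|\f\|^2=\frac{4\pi A_1}j,\qquad\|v\|_4^4=16\pi A_1\Pi_j,\qquad\Pi_j=\Big(1-\frac1j\Big)\Big(1-\frac1{2j}\Big)\Big(1-\frac1{3j}\Big).
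\]
Since $\Phi_k$ is conformal and covers the sphere $j$ times, its three components have equal exchange energies, so $\|\nabla\f\|^2=16\pi j/3$. By \eqref{eq:sob},
\[
[\f]^2\le8\pi\sqrt{A_1/3},\qquad2[v]^2\ge8\pi\sqrt{A_1\Pi_j}\,.
\]
For $j\ge3$ we have $\Pi_j\ge\frac{40}{81}>\frac13$, and the last claim follows.

For $j=2$ we compute $[v]^2$ exactly. We have $v=2\operatorname{Im}(r^2-i)^{-1}$, so that
\[
g(x)=\int_\R v(x,y)\,dy=2\pi\operatorname{Im}(x^2-i)^{-1/2}.
\]
As $v$ is radial, Plancherel's identity in one variable gives $[v]^2=\frac12\int_\R|g'|^2dx$. Hence, with $\mathrm B$ the beta function,
\[
[v]^2=2\pi^2\int_0^\infty x^2\Big((1+x^4)^{-3/2}-\re\,(x^2-i)^{-3}\Big)dx=2\pi^2\Big(\frac14\mathrm B\big(\tfrac34,\tfrac34\big)+\frac\pi{16\sqrt2}\Big).
\]
Since $\mathrm B(\frac34,\frac34)=\int_0^1(t(1-t))^{-1/4}dt\ge\sqrt2$, we obtain $2[v]^2>19>8\pi\sqrt{\pi/6}\ge[\f]^2$.
\end{proof}

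\end{document}
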